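\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\srank}{\mathrm{srank}}
\newcommand{\crank}{\mathrm{crank}}
\newcommand{\stcrank}{\mathrm{stcrank}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\Odd}{\mathcal{O}}

\begin{document}

\title[Conjugation and the Andrews-Stanley refinement]
{Conjugation and the Andrews-Stanley Refinement of\\
Ramanujan's Congruence Modulo $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley's srank of a partition is its number of odd parts minus the number of
odd parts of its conjugate. Andrews showed that the number of partitions of
$5n+4$ with a given srank mod $4$ is a multiple of $5$. Berkovich and Garvan
explained this by proving that each of two statistics, the stcrank and the
$5$-core crank, is equidistributed mod $5$ on these partitions.

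We give simpler proofs of both theorems, in the stronger form in which the
BG-rank is fixed. For the stcrank, a symmetry argument replaces Andrews'
three-variable product, and one specialization of one theta series finishes
the proof. For the $5$-core crank, we compose conjugation with an involution
that interchanges two integer parameters. No formula for the srank or the
BG-rank in terms of the $5$-core and $5$-quotient is needed.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's first congruence for the partition function is
\begin{equation}
p(5n+4)\equiv0\pmod 5. \label{eq:ram}
\end{equation}
One explains it combinatorially by exhibiting a statistic that takes each
residue mod $5$ equally often on the partitions of $5n+4$. Dyson \cite{Dyson}
conjectured that his rank does so, and Atkin and Swinnerton-Dyer \cite{ASD}
proved it. Two further examples are the $5$-core crank of Garvan, Kim and
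Stanton \cite{GKS} and the crank of Andrews and Garvan \cite{AG}. If a
partition $\pi$ has no ones, then $\crank(\pi)$ is its largest part, with
$\crank(\emptyset)=0$. If $\pi$ has $\mu>0$ ones, then $\crank(\pi)$ is the
number of parts exceeding $\mu$, minus $\mu$. The generating function found in
\cite{AG} is
\begin{equation}
(x-1)q+\sum_{\pi}x^{\crank(\pi)}q^{\abs{\pi}}
=\frac{(q;q)_\infty}{(xq,q/x;q)_\infty}. \label{eq:crank}
\end{equation}
Here $\abs{\pi}$ is the weight of $\pi$, that is, the sum of its parts, and
\[
(a_1,\dots,a_r;q)_\infty=\prod_{m\ge0}(1-a_1q^m)\cdots(1-a_rq^m).
\]

Write $\Odd(\pi)$ for the number of odd parts of $\pi$, and $\pi'$ for the
conjugate partition. The statistic
\[
\srank(\pi)=\Odd(\pi)-\Odd(\pi'),
\]
which is always even, comes from the work of Stanley \cite{Stan}. For $i=0,2$,
let $p_i(n)$ count the partitions of $n$ with $\srank\equiv i\pmod4$. Andrews
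\cite{And} found a product for
$\sum_\pi z^{\Odd(\pi)}y^{\Odd(\pi')}q^{\abs{\pi}}$ and used it to refine
\eqref{eq:ram} to
\begin{equation}
p_0(5n+4)\equiv p_2(5n+4)\equiv0\pmod5. \label{eq:and}
\end{equation}
Answering a question of Andrews, Berkovich and Garvan
\cite[Theorems 2.2 and 4.1]{BG1} gave two statistics that explain
\eqref{eq:and}: a new one, the stcrank, and the $5$-core crank.

Their proof for the stcrank starts from Andrews' product, of which Boulet
\cite{Bou} gave a short combinatorial proof. It ends by examining a product of
two theta series at two specializations. Their proof for the $5$-core crank
rests on formulas for the srank mod $4$ in terms of the $5$-core and
$5$-quotient, which are stated in \cite{BG1} and proved in \cite{BG2}. In
\cite{BG3} they obtained a stronger theorem, with an easier proof, by replacing
the srank with the BG-rank. That proof is the simplest one known to us. It uses
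the Littlewood decomposition, the quadratic form for the weight of a $5$-core,
the five-variable substitution of \cite{GKS}, and a formula for the BG-rank in
terms of core and quotient. Xiong \cite[Section 2]{X} has recently given a
compact account of it using beta-sets.

The purpose of this paper is to prove both theorems more simply. We fix the
BG-rank throughout, and in each case let conjugation do part of the work. For
the stcrank, conjugation shows that a certain series does not depend on $x$,
and this makes Andrews' product unnecessary. For the $5$-core crank,
conjugation acts as $c\mapsto-c$, so it is enough to find an involution acting
as $c\mapsto4-c$. Ours requires none of the four ingredients just listed.

Only two results are used without proof, and only for the stcrank. They are
\eqref{eq:crank} and Jacobi's triple product identity in the form
\begin{equation}
(1-z)\,(q,zq,q/z;q)_\infty
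=\sum_{m\ge0}(-1)^m z^{-m}(1-z^{2m+1})\,q^{m(m+1)/2}. \label{eq:jtp}
\end{equation}

Section 2 treats the stcrank. Section 3 recalls the abacus and proves a lemma
on sliding its runners. Section 4 applies that lemma to the $5$-core crank, and
Section 5 contains some remarks and a problem.

\section{The stcrank and conjugation}

We write $\pi=(\lambda_1,\lambda_2,\dots)$, with the parts in nonincreasing
order and followed by zeros. The diagram of $\pi$ consists of the cells $(a,b)$
with $1\le b\le\lambda_a$. Put
\[
s(\pi)=\tfrac12\srank(\pi),\qquad \beta(\pi)=\sum_{(a,b)\in\pi}(-1)^{b-a}.
\]
The number $\beta(\pi)$ is the BG-rank of \cite{BG2}. It is unchanged by
conjugation and by the addition of a domino, that is, of two adjacent cells.

There are $(\abs{\pi}-\Odd(\pi'))/2$ cells with $a$ even and
$(\abs{\pi}-\Odd(\pi))/2$ cells with $b$ even. Subtracting, and cancelling the
cells with both coordinates even, we get
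\begin{equation}
s(\pi)=\sum_{i\ge1}\lceil\lambda_{2i}/2\rceil
      -\sum_{i\ge1}\lfloor\lambda_{2i-1}/2\rfloor. \label{eq:s}
\end{equation}
Comparing the two sums term by term shows that
\begin{equation}
s(\pi)\le0\quad\text{if $\pi$ has distinct parts.} \label{eq:neg}
\end{equation}
Together the two sums count the $(\abs{\pi}-\beta(\pi))/2$ cells with $b-a$
odd. This gives the known relation (compare \cite{Stan,BG2})
\begin{equation}
\srank(\pi)\equiv\abs{\pi}-\beta(\pi)\pmod4. \label{eq:sbg}
\end{equation}
So the set counted by $p_i(5n+4)$ is a union of BG-rank classes, and we may
treat these classes one at a time. Their sizes are given by
\begin{equation}
\sum_{\beta(\pi)=j}q^{\abs{\pi}}=\frac{q^{j(2j-1)}}{(q^2;q^2)_\infty^2}.
\label{eq:bg}
\end{equation}
This is the classical count of partitions with a given $2$-core
\cite[Theorem 1]{CJW}; its short proof is included in Section 3.

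We now recall the stcrank from \cite{BG1}. Delete pairs of equal even parts
from $\pi$ until no even part is repeated, and call the result $\pi_2$. Let
$\pi_1$ have one part $m$ for each deleted pair $2m,2m$. Then
\[
\stcrank(\pi)=\crank(\pi_1)+s(\pi)+\Psi(\pi),
\]
where $\Psi$ is the indicator function of the partitions of \emph{type B}.
These are $(3,1)$ and the partitions of weight other than $4$ that have no
repeated even part, have at least two ones, satisfy $\lambda_1-2\ge\lambda_2$,
and are such that $\lambda_1-2$ and $\lambda_2$ are not the same even number.

Fix an integer $j$. Let $P(x)$, $H(x)$ and $D(x)$ be the sums of
$x^{s(\pi)}q^{\abs{\pi}}$ over the partitions of BG-rank $j$ that are,
respectively, unrestricted, without repeated even parts, and without repeated
parts. They are power series in $q$ whose coefficients are Laurent polynomials
in $x$.

\begin{lemma}\label{lem:H}
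We have
\[
H(x)=\frac{q^{j(2j-1)}}{(q^4,xq^2,q^2/x;q^4)_\infty}.
\]
\end{lemma}

\begin{proof}
Inserting two parts equal to $m$ adds a domino to each of the first $m$
columns. It therefore preserves $\beta(\pi)$ and $\Odd(\pi')$, and it increases
$s(\pi)$ by $1$ if $m$ is odd and by $0$ if $m$ is even. Hence, as in
\cite{BG1,Bou},
\[
P(x)=\frac{H(x)}{(q^4;q^4)_\infty},\qquad H(x)=\frac{D(x)}{(xq^2;q^4)_\infty}.
\]
Conjugation gives $P(x)=P(1/x)$, and so $H(x)=H(1/x)$. Now consider
\[
(xq^2,q^2/x;q^4)_\infty\,H(x)=(q^2/x;q^4)_\infty\,D(x).
\]
The left side is invariant under $x\mapsto1/x$. By \eqref{eq:neg}, the right
side contains no positive power of $x$. Thus neither side depends on $x$.
Putting $x=1$ and using \eqref{eq:bg}, we find that the common value is
\[
(q^2;q^4)_\infty^2\,(q^4;q^4)_\infty\,P(1)
=\frac{q^{j(2j-1)}}{(q^4;q^4)_\infty}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:G}
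We have
\[
G(x):=\sum_{\beta(\pi)=j}x^{\stcrank(\pi)}q^{\abs{\pi}}
=\frac{q^{j(2j-1)}}{(xq^2,q^2/x;q^2)_\infty}.
\]
\end{lemma}

\begin{proof}
Take a nonempty partition with no repeated even part, and lengthen its first
row and its first column by two cells each. The conditions defining type B say
exactly that a partition other than $(3,1)$ arises in this way. Sending also
$\emptyset$ to $(3,1)$, we obtain a bijection from the partitions with no
repeated even part onto those of type B. (This is Bijection 2 of \cite{BG1},
written in terms of $\pi_2$.) It adds two dominoes, two odd rows and two odd
columns, so it preserves $\beta$ and $s$. Hence the partitions of type B
contribute $q^4H(x)$ to $P(x)$. They all have $\pi_1=\emptyset$, so the effect
of the term $\Psi$ on $G(x)$ is to add $(x-1)q^4H(x)$.

In the decomposition $\pi\mapsto(\pi_1,\pi_2)$, the partition $\pi_1$ is
arbitrary, $\abs{\pi}=4\abs{\pi_1}+\abs{\pi_2}$, and $\pi_2$ has the same
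$\beta$ and $s$ as $\pi$. Therefore, by \eqref{eq:crank},
\[
G(x)=\Bigl((x-1)q^4+\sum_{\pi_1}x^{\crank(\pi_1)}q^{4\abs{\pi_1}}\Bigr)H(x)
=\frac{(q^4;q^4)_\infty}{(xq^4,q^4/x;q^4)_\infty}\,H(x).
\]
Now apply Lemma \ref{lem:H}.
\end{proof}

The last step is the root of unity argument of Garvan \cite{G}, which is also
used in \cite{BG1}. For this particular product it is due to Hammond and Lewis
\cite{HL}. Let $\xi=e^{2\pi i/5}$. Since
$\prod_{r=-2}^{2}(\xi^rq^2;q^2)_\infty=(q^{10};q^{10})_\infty$, Lemma
\ref{lem:G} and \eqref{eq:jtp} give
\begin{align*}
G(\xi)&=\frac{q^{j(2j-1)}\,(q^2,\xi^2q^2,\xi^{-2}q^2;q^2)_\infty}
             {(q^{10};q^{10})_\infty}\\
&=\frac{1}{(1-\xi^2)(q^{10};q^{10})_\infty}
\sum_{m\ge0}(-1)^m\xi^{-2m}(1-\xi^{4m+2})\,q^{j(2j-1)+m(m+1)}.
\end{align*}
The terms with $m\equiv2\pmod5$ vanish. In all other terms $m(m+1)\equiv0$ or
$2\pmod5$, while $j(2j-1)\equiv0$, $1$ or $3\pmod5$. So $q^{5n+4}$ does not
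occur in $G(\xi)$. In other words, $\sum_{r=0}^4N_r\xi^r=0$, where $N_r$ counts
the partitions of $5n+4$ with BG-rank $j$ and $\stcrank\equiv r\pmod5$. The
minimal polynomial of $\xi$ is $1+x+\dots+x^4$, so $N_0=\dots=N_4$. Together
with \eqref{eq:sbg}, this proves our first theorem.

\begin{theorem}\label{thm:st}
For every $n\ge0$ and every integer $j$, the stcrank takes each residue mod $5$
equally often on the partitions of $5n+4$ with BG-rank $j$. The same therefore
holds on the partitions counted by $p_i(5n+4)$, for $i=0,2$.
\end{theorem}

Table \ref{tab:st} shows the ten partitions of $9$ with BG-rank $-1$. They are
the partitions counted by $p_2(9)$.

\begin{table}[ht]
\caption{}\label{tab:st}
\[
\renewcommand\arraystretch{1.15}
\begin{array}{|c|c|c|c|c|c|}
\hline
\stcrank\bmod5&0&1&2&3&4\\
\hline
\pi&(2^3,1^3)&(3^2,2,1)&(4,1^5)&(2,1^7)&(4,3,2)\\
   &(6,1^3)&(4,3,1^2)&(8,1)&(4,2^2,1)&(6,3)\\
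\hline
\end{array}
\]
\end{table}

\section{The abacus}

We first recall some standard notions; see \cite[Section 2.7]{JK}. A
\emph{bead set} is a set of integers obtained from $\{-1,-2,\dots\}$ by adding
and removing finitely many elements. Its \emph{charge} is the number added minus
the number removed. Listing the beads in decreasing order shows that a bead set
of charge $c$ equals $\{\lambda_a-a+c:a\ge1\}$ for a unique partition $\pi$.
The sum of the added elements minus the sum of the removed ones is then
\begin{equation}
\abs{\pi}+c(c-1)/2. \label{eq:sum}
\end{equation}
By the beads of $\pi$ we mean those of the set with $c=0$.

For any bead set, the sum of $t^b$ over its beads $b$ converges for $\abs t>1$
to a rational function $F(t)$. This function is $1/(t-1)$ plus a Laurent
polynomial whose value at $t=1$ is the charge. For the beads of $\pi$,
telescoping along each row gives
\begin{equation}
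F(t)=\frac1{t-1}+(1-t^{-1})R(t),\qquad
R(t):=\sum_{(a,b)\in\pi}t^{b-a}. \label{eq:F}
\end{equation}
Note that $R(1)=\abs{\pi}$ and $R(-1)=\beta(\pi)$.

Fix a modulus $m$, and read subscripts mod $m$. For $0\le i<m$, the beads
congruent to $i$ are said to lie on \emph{runner} $i$. Let $F_i(t)$ be their
contribution to $F(t)$. Let $r_i$ be the number of cells of $\pi$ with
$b-a\equiv i\pmod m$, and put $n_i=r_i-r_{i+1}$. Extracting the exponents
congruent to $i$ from \eqref{eq:F}, we obtain
\begin{equation}
F_i(t)=\frac{t^i}{t^m-1}+L_i(t),\qquad L_i(1)=n_i, \label{eq:Fi}
\end{equation}
where $L_i$ is a Laurent polynomial.

For $m=2$ we have $n_0=-n_1=\beta(\pi)$. Thus the partitions of BG-rank $j$
correspond to the sets $2B_0\cup(2B_1+1)$, where $B_0$ and $B_1$ are arbitrary
bead sets of charges $j$ and $-j$. If $\mu$ and $\nu$ are the partitions
belonging to $B_0$ and $B_1$, then \eqref{eq:sum} gives
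\[
\abs{\pi}=2\abs{\mu}+j(j-1)+2\abs{\nu}+j(j+1)-j
=2\abs{\mu}+2\abs{\nu}+j(2j-1).
\]
This proves \eqref{eq:bg}.

From now on $m=5$. With $t=1+h$, equation \eqref{eq:Fi} yields
\begin{equation}
5F_i(t)=\frac1h+v_i+O(h),\qquad v_i:=5n_i+i-2\quad(0\le i\le4). \label{eq:v}
\end{equation}

\begin{lemma}\label{lem:slide}
Let $d_0,\dots,d_4$ be even integers such that the numbers $i+d_i$ are distinct
mod $5$, and
\[
\sum_i d_i=0,\qquad \sum_i(v_i+d_i)^2=\sum_i v_i^2.
\]
Add $d_i$ to every bead of $\pi$ on runner $i$, for all $i$ simultaneously. The
result is the set of beads of a partition $\pi^*$, and
\[
\abs{\pi^*}=\abs{\pi},\qquad\beta(\pi^*)=\beta(\pi),\qquad
v^*_{i+d_i}=v_i+d_i,
\]
where a star marks the quantities belonging to $\pi^*$.
\end{lemma}

\begin{proof}
The runners are permuted, so the result is a bead set, and
\[
F^*(t)-F(t)=\sum_i(t^{d_i}-1)F_i(t).
\]
This vanishes at $t=-1$, because the $d_i$ are even and the $F_i$ have no pole
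there. It vanishes to order at least two at $t=1$, because \eqref{eq:v} gives
\[
5(t^{d_i}-1)F_i(t)=d_i+\frac h2\bigl((v_i+d_i)^2-v_i^2-d_i\bigr)+O(h^2).
\]
Hence the new charge is $0$, and \eqref{eq:F} shows that $R^*(\pm1)=R(\pm1)$.
Finally,
\[
5F^*_{i+d_i}(t)=5t^{d_i}F_i(t)=\frac1h+v_i+d_i+O(h). \qedhere
\]
\end{proof}

\section{An involution for the $5$-core crank}

Let $\abs{\pi}\equiv4\pmod5$. The $5$-core crank of \cite{GKS}, normalized as
in \cite{BG1}, is the residue
\begin{equation}
c_5(\pi)\equiv2+2(n_0-n_1-n_2+n_3)\pmod5. \label{eq:c5}
\end{equation}
In those papers the $n_i$ are computed from the $5$-core of $\pi$. This makes
no difference, since removing a rim hook of length $5$ lowers every $r_i$ by
one. Let $\cont(\pi)=\sum_{(a,b)\in\pi}(b-a)$ be the sum of the contents of the
cells. Substituting $n_i=r_i-r_{i+1}$ in \eqref{eq:c5} gives
\begin{equation}
c_5(\pi)\equiv2+\sum_{i=0}^4(2-i)r_i\equiv2+2\abs{\pi}-\cont(\pi)
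\equiv-\cont(\pi)\pmod5. \label{eq:cont}
\end{equation}
In particular, $c_5(\pi')\equiv-c_5(\pi)\pmod5$.

\begin{theorem}\label{thm:core}
For every $n\ge0$ and every integer $j$, the $5$-core crank takes each residue
mod $5$ equally often on the partitions of $5n+4$ with BG-rank $j$. The same
therefore holds on the partitions counted by $p_i(5n+4)$, for $i=0,2$.
\end{theorem}

\begin{proof}
Given a partition $\pi$ of $5n+4$, define $k$ and $l$ by
\begin{equation}
v_3-v_0=2l-k,\qquad v_1-v_2=l+2k. \label{eq:kl}
\end{equation}
Solving these equations, we find
\[
k=n_0+2n_1-2n_2-n_3-1=\abs{\pi}-5r_2-1,\qquad l=5(n_1-n_2)-1-2k.
\]
So $k$ and $l$ are integers, and $k\equiv l\equiv3\pmod5$. We apply Lemma
\ref{lem:slide} with
\[
(d_0,\dots,d_4)=(2l,\,-2k,\,2k,\,-2l,\,0)\equiv(1,-1,1,-1,0)\pmod5.
\]
These shifts are even and have sum zero. They exchange runner $0$ with runner
$1$, and runner $2$ with runner $3$. The numbers $v_i+d_i$, indexed by their
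new runners, are
\[
(v_0^*,\dots,v_4^*)=(v_1-2k,\ v_0+2l,\ v_3-2l,\ v_2+2k,\ v_4),
\]
and so
\begin{align*}
v_0^*+v_3^*&=v_1+v_2, & v_3^*-v_0^*&=2k-l,\\
v_1^*+v_2^*&=v_0+v_3, & v_1^*-v_2^*&=k+2l.
\end{align*}
Comparing with \eqref{eq:kl}, we see that \emph{the shift interchanges
$v_0+v_3$ with $v_1+v_2$, and $k$ with $l$}. This has three consequences.

First, the remaining hypothesis of Lemma \ref{lem:slide} holds, since
\[
2(v_0^2+v_1^2+v_2^2+v_3^2)=(v_0+v_3)^2+(v_1+v_2)^2+5(k^2+l^2).
\]
We thus obtain a partition $\pi^*$ with the same weight and BG-rank as $\pi$.

Second, the shifts belonging to $\pi^*$ are $(2k,-2l,2l,-2k,0)$. They return
every bead to its original place, so $\pi^{**}=\pi$.

Third, the quantity $5(n_0-n_1-n_2+n_3)=(v_0+v_3)-(v_1+v_2)$ changes sign. By
\eqref{eq:c5}, $c_5(\pi^*)\equiv4-c_5(\pi)\pmod5$.

It follows that $\pi\mapsto(\pi^*)'$ permutes the partitions of $5n+4$ with
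BG-rank $j$, and that
\[
c_5\bigl((\pi^*)'\bigr)\equiv c_5(\pi)-4\equiv c_5(\pi)+1\pmod5.
\]
This proves the first assertion, and \eqref{eq:sbg} gives the second.
\end{proof}

Table \ref{tab:core} follows one orbit of this permutation. The conjugate of
the last entry in each row is the first entry in the next row, cyclically.

\begin{table}[ht]
\caption{}\label{tab:core}
\[
\renewcommand\arraystretch{1.15}
\begin{array}{|c|c|c|c|c|}
\hline
\pi&c_5(\pi)&(v_0,\dots,v_4)&(k,l)&\pi^*\\
\hline
(3^3)&0&(3,4,0,-4,-3)&(3,-2)&(9)\\
(1^9)&1&(3,-6,0,1,2)&(-2,-2)&(3,2^2,1^2)\\
(5,3,1)&2&(-2,4,-5,1,2)&(3,3)&(5,3,1)\\
(3,2^2,1^2)&3&(-2,-1,5,-4,2)&(-2,-2)&(1^9)\\
(9)&4&(-2,-1,0,6,-3)&(-2,3)&(3^3)\\
\hline
\end{array}
\]
\end{table}

\section{Concluding remarks}

The symmetry underlying Section 4 is the one discovered by Garvan, Kim and
Stanton \cite{GKS}. On the vectors $(n_0,\dots,n_4)$, the map
$\pi\mapsto(\pi^*)'$ induces their $5$-cycle, and we found the involution by
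composing that cycle with conjugation. The idea of permuting the runners at the
same time is due to Berkovich and Garvan \cite{BG1,BG3}. What is added here is
the description by the interchange $k\leftrightarrow l$, in which every bead
moves an even distance. This is why the BG-rank never has to be computed.

The product in Lemma \ref{lem:G} is also the generating function, found in
\cite{BG2}, for the $2$-quotient-rank on partitions of BG-rank $j$. We have not
seen it stated for the stcrank, although it could also be extracted from
Boulet's four-parameter identity \cite{Bou}. The new step in Section 2 is the
symmetry argument in Lemma \ref{lem:H}.

By \eqref{eq:s} we have $s(\pi)\equiv\cont(\pi)\pmod2$. In view of
\eqref{eq:cont}, the second assertion of Theorem \ref{thm:core} can therefore
be phrased with a single statistic: the number of partitions of $5n+4$ with
content sum congruent to $r$ mod $10$ depends only on the parity of $r$.

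Our proof of Theorem \ref{thm:core} is bijective, but that of Theorem
\ref{thm:st} is not.

\medskip
\noindent\textbf{Problem.} Find an explicit permutation of the partitions of
$5n+4$ that preserves the BG-rank and increases the stcrank by $1$ mod $5$.

\end{document}
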